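\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Po}{\mathcal P}
\newcommand{\Co}{\mathcal C}
\newcommand{\La}{\mathcal L}
\newcommand{\In}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[Matroid polytopes and polymatroids from their facets]
{Matroid Polytopes and Polymatroids from Their Facets:\\
Exact Counting, Approximation, and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

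\begin{document}

\begin{abstract}
De Loera, Haws and K\"oppe computed Ehrhart polynomials of matroid polytopes,
independence polytopes and polymatroids in polynomial time when the rank is
fixed. We let the rank vary and measure the running time against the number of
facets. First, we compute the Ehrhart polynomial of an integral polymatroid, and
of its base polytope, in time polynomial in the dimension, the rank and the number
of facets of the polymatroid. For independence polytopes this is polynomial time
in the inequality description.

Second, we allow ranks written in binary, where exact computation is $\#P$-hard.
We give a deterministic fully polynomial-time approximation scheme for the volume
and the number of lattice points of every integral polymatroid given by
inequalities.

Finally, we prove that the volume of a matroid base polytope is $\#P$-hard to
compute from its own facets, even when there are only linearly many.
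\end{abstract}

\maketitle

\section{Matroids, Polymatroids and Their Facets}

Let $E=[n]=\{1,\dots,n\}$, let $\N=\{0,1,2,\dots\}$, and write
$x(A)=\sum_{e\in A}x_e$. An \emph{integral polymatroid rank function} is a
non-decreasing submodular function $\psi\colon 2^E\to\N$ with
$\psi(\emptyset)=0$. Its \emph{rank} is $r=\psi(E)$, and its \emph{polymatroid} is
the lattice polytope
\[
 \Po(\psi)=\{\,x\in\R^E \mid x\ge0,\ x(A)\le\psi(A)\text{ for all }A\subseteq E\,\}.
\]
The face on which $x(E)=r$ is the \emph{base polytope}. For the rank function of a
matroid $M$, these two polytopes are the \emph{independence polytope}
$\Po^\In(M)$ and the \emph{matroid polytope} $\Po(M)$. See \cite{Sch03} for
background. A coordinate with $\psi(\{e\})=0$ vanishes on $\Po(\psi)$, and we
assume that all such coordinates have been deleted.

The \emph{closure} $\cl(A)$ is the largest superset of $A$ of the same rank, and
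$F$ is a \emph{flat} if $\cl(F)=F$. The flats form a lattice $\La$ with least
element $\emptyset$, meet $F\cap F'$ and join $F\vee F'=\cl(F\cup F')$. A nonempty
flat $F$ is \emph{connected} if it has no partition into nonempty sets $F_1,F_2$
with $\psi(F)=\psi(F_1)+\psi(F_2)$. We write $\Co$ for the set of connected flats,
ordered by inclusion, and put $m=|\Co|$. The letters $C$ and $D$ always denote
members of $\Co$.

If such a partition exists, submodularity gives
$\psi(A)=\psi(A\cap F_1)+\psi(A\cap F_2)$ for all $A\subseteq F$, and $F_1,F_2$
are flats. Repeating this step partitions any flat $F$ into connected flats
$C_1,\dots,C_c$, its \emph{components}. Every connected flat contained in $F$ lies
in one component, and
\begin{equation}\label{eq:comp}
 \psi(A)=\psi(A\cap C_1)+\dots+\psi(A\cap C_c)\qquad(A\subseteq F).
\end{equation}

By a theorem of Edmonds (\cite{Edm70}, see also \cite[Ch.~44]{Sch03}), the facet
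inequalities of $\Po(\psi)$ are exactly $x_e\ge0$ for $e\in E$ and
$x(C)\le\psi(C)$ for $C\in\Co$. We call the list of pairs $(C,\psi(C))$ the
\emph{facet list}. Linear programming extracts it in polynomial time from any
rational system of inequalities that defines $\Po(\psi)$.

\begin{example}
The connected flats of the graphical matroid $M(K_4)$ are the six edges, the four
triangles and $E$, so $m=11$. For a family of growing rank, let $n\ge8$ be
divisible by $4$ and take $x\ge0$, $x_{2i-1}+x_{2i}\le1$ for $i\le n/2$, and
$x(E)\le n/4$. This is the independence polytope of a matroid with $m=n/2+1$, but
with exponentially many bases, flats and cyclic flats.
\end{example}

\section{Volumes and Ehrhart Polynomials in Varying Rank}

For a lattice polytope $\Po\subseteq\R^n$, let $i(\Po,k)=\#(k\Po\cap\Z^n)$ be its
\emph{Ehrhart polynomial}. By the \emph{volume} of $\Po$ we mean the leading
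coefficient. De Loera, Haws and K\"oppe \cite{DHK09}, \cite[Ch.~2]{Haw09} proved
that for each fixed $r$ the Ehrhart polynomials of $\Po(M)$, $\Po^\In(M)$ and
$\Po(\psi)$ can be computed from a rank oracle in time polynomial in $n$. Fixed
rank forces $m$ to be polynomial in $n$. Our first theorem shows that polynomial
bounds on $m$ and $r$ already suffice.

\begin{theorem}\label{thm:exact}
Given the facet list of an integral polymatroid $\Po(\psi)$, the Ehrhart
polynomials of $\Po(\psi)$ and of its base polytope can be computed with
$\tilde O(m^2n^3r)$ bit operations. In particular, for a matroid $M$ of any rank,
the Ehrhart polynomials of $\Po^\In(M)$ and $\Po(M)$ can be computed in polynomial
time from an inequality description of $\Po^\In(M)$.
\end{theorem}

Here $\tilde O$ hides logarithmic factors. In the oracle model the method recovers
the fixed-rank theorem with running time $n^{r+O(1)}$, and this exponent is
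optimal up to the additive constant (Corollary~\ref{cor:oracle}).

One would like to replace $r$ by $\log r$ in Theorem~\ref{thm:exact}. This is
impossible unless $FP=\#P$. Indeed, Dyer and Frieze \cite{DF88} proved that the
volume of $\{y\in[0,1]^n\mid\sum u_ey_e\le b\}$ is $\#P$-hard to compute for
positive integers $u_e,b$. The substitution $x_e=u_ey_e$ turns this polytope into
the polymatroid of $\psi(A)=\min\{b,u(A)\}$, for which $m\le n+1$. Our second
theorem gives the next best thing, with no restriction on the polymatroid.

\begin{theorem}\label{thm:fptas}
There is a deterministic algorithm that, given the facet list of an integral
polymatroid $\Po(\psi)$, a positive integer $k$ and a rational $\eps\in(0,1)$,
computes $i(\Po(\psi),k)$ and the volume of $\Po(\psi)$ within a factor $1\pm\eps$,
in time polynomial in $n$, $m$, $\log r$, $\log k$ and $1/\eps$.
\end{theorem}

One would also like to start from the facets of $\Po(M)$, which can be far fewer
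than those of $\Po^\In(M)$. For exact computation this fails as well.

\begin{theorem}\label{thm:hard}
It is $\#P$-hard to compute the volume of a matroid polytope
$\Po(M)\subseteq\R^n$, even if it is given by one equation and at most $3n$
inequalities with coefficients in $\{0,\pm1\}$.
\end{theorem}

The algorithm of \cite{DHK09} visits all vertices and triangulates their tangent
cones. Haws \cite{Haw11} showed that one tangent cone of the uniform matroid,
where $m\le n+1$, already needs $\binom{n-2}{r-1}$ simplicial cones. Volume
formulas for arbitrary matroids were found by Ardila, Benedetti and Doker
\cite{ABD10} and by Ashraf \cite{Ash18}. They are sums over tuples of subsets and
over chains of cyclic flats, and can have exponentially many terms when $m=O(n)$.
Ferroni and Schr\"oter \cite{FS22} gave explicit Ehrhart formulas for elementary
split matroids, and Eberhardt \cite{Ebe14} computed the Tutte polynomial from the
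whole lattice of cyclic flats.

Randomized approximation schemes are known even in the oracle model. For volumes
this is due to Dyer, Frieze and Kannan \cite{DFK91}, and for common integer bases
of two polymatroids see \cite{CL26,Ope26}. Deterministic schemes are scarce. They
exist for the lattice points \cite{GKM11} and the volume \cite{AK16,Gun26} of a
cube cut by a fixed number of knapsack constraints, and for the volume of certain
truncated matching polytopes of bounded degree \cite{GN24}. In
Theorem~\ref{thm:fptas} the number of constraints, their overlaps and their
right-hand sides are all unbounded. We know of no earlier deterministic scheme for
general polymatroids.

The proofs of Theorems~\ref{thm:exact} and~\ref{thm:fptas} rest on a product
formula with one factor per connected flat. It uses Solomon's M\"obius algebra
\cite{Sol67} and a decomposition in the spirit of the convolution formula of Kook,
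Reiner and Stanton \cite{KRS99}. The idea of recovering a truncated series from
powers of the series of subsystems is familiar from the finite lattice method of
statistical physics \cite{dNE77}. Sections~\ref{sec:prelim} and~\ref{sec:product}
establish the formula and Theorem~\ref{thm:exact}. In Section~\ref{sec:random} we
show that the formula survives a random displacement of the facets. This lets us
work with short Taylor expansions at $z=1$ in Section~\ref{sec:special}.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries on Generating Functions Indexed by Flats}\label{sec:prelim}

We use power series in $z$ over a commutative ring. Let $\ord f$ be the least
exponent occurring in $f$, and let $[f]_{\le h}$ be the sum of the terms of degree
at most $h$. The M\"obius functions of $\La$ and $\Co$ are denoted by $\mu$ and
$\nu$, respectively.

We extend every $\rho\colon\Co\to\N$ to $\La$ by summing over components, and call
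$\rho$ \emph{submodular} if
$\rho(F\vee F')+\rho(F\cap F')\le\rho(F)+\rho(F')$ for all flats $F,F'$. For
example, $k\psi$ is submodular for each $k\in\N$.

\begin{definition}
A \emph{family} $Z=(Z_F)_{F\in\La}$ consists of power series with constant term
$1$, where $Z_\emptyset=1$. Its \emph{transform} is
$w_G=\sum_{F\subseteq G}\mu(F,G)Z_F$, so that $Z_G=\sum_{F\subseteq G}w_F$. The
family is \emph{$\rho$-adapted} if $\ord w_G>\rho(G)$ for every nonempty flat $G$.
It is \emph{multiplicative} if each $Z_F$ is the product of $Z_C$ over the
components $C$ of $F$.
\end{definition}

\begin{lemma}\label{lem:product}
If $\rho$ is submodular and $Z,Z'$ are $\rho$-adapted, then so is
$(Z_FZ'_F)_{F\in\La}$.
\end{lemma}

\begin{proof}
The transform of the product at $G$ is $\sum_{F\vee F'=G}w_Fw'_{F'}$. If
$G\ne\emptyset$, then in each term $F$ or $F'$ is nonempty. Hence the term has
order greater than $\rho(F)+\rho(F')\ge\rho(G)$.
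\end{proof}

Let $Z$ be multiplicative. Define series $U_C$ recursively by requiring
$Z_G=\prod_{C\subseteq G}U_C$ for $G\in\Co$. By multiplicativity this identity then
holds for every flat $G$. For $G\in\Co$ put
\begin{equation}\label{eq:Y}
 Y_G:=Z_G/U_G=\prod_{C\subsetneq G}U_C=\prod_{C\subsetneq G}Z_C^{-\nu(C,G)},
\end{equation}
where the last equality is M\"obius inversion in $\Co$. Thus $Y_G$ depends only on
the $Z_C$ with $C\subsetneq G$.

\begin{lemma}\label{lem:cong}
Let $\rho$ be submodular, let $Z$ be multiplicative, and let $G\in\Co$.
\begin{enumerate}
\item[(a)] If $Z_C\equiv Y_C \pmod{z^{\rho(C)+1}}$ for all $C\subsetneq G$, then
\[
 Y_G\equiv-\sum_{F\in\La,\ F\subsetneq G}\mu(F,G)Z_F \pmod{z^{\rho(G)+1}}.
\]
\item[(b)] If $Z$ is $\rho$-adapted, then $Z_G\equiv Y_G\pmod{z^{\rho(G)+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $C\subsetneq G$, consider the family equal to $U_C$ on the flats containing
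$C$ and to $1$ elsewhere. On nonempty flats its transform is $U_C-1$ at $C$ and
zero elsewhere, so it is $\rho$-adapted by hypothesis. By Lemma~\ref{lem:product},
the product of these families is $\rho$-adapted. It equals $Z_F$ at each
$F\subsetneq G$ and $Y_G$ at $G$. The bound on the order of its transform at $G$ is
the claim.

(b) By induction on $|G|$ the hypothesis of (a) holds. Therefore
$Z_G-Y_G\equiv w_G\equiv0$.
\end{proof}

\section{The Construction of a Product Formula}\label{sec:product}

For $\theta\colon\Co\to\N$ and a flat $F$, define
\[
 I^\theta_F=\sum_{\substack{x\in\N^F\\ x(C)\le\theta(C)\ \text{for all }C\subseteq F}}z^{x(F)},
 \qquad Z^\theta_F=(1-z)^{|F|}I^\theta_F .
\]
The polynomial $I^\theta_F$ has degree at most $\theta(F)$, and the family
$Z^\theta$ is multiplicative. For $\theta=k\psi$ we have
$I^\theta_E(1)=i(\Po(\psi),k)$, and the coefficient of $z^{kr}$ in $I_E^\theta$
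counts the lattice points in the $k$th dilate of the base polytope.

\begin{lemma}\label{lem:adapted}
If $\theta$ is submodular, then $Z^\theta$ is $\theta$-adapted.
\end{lemma}

\begin{proof}
For flats $F\subseteq G$ and $x\in\N^{G\setminus F}$, consider the function
$f(H)=x(H\setminus F)-\theta(H)$ on the interval $[F,G]$ of $\La$. Let $I(F,G)$ be
the sum of $z^{x(G\setminus F)}$ over those $x$ for which $F$ maximizes $f$. Let
$S(F,G)$ be the same sum over those $x$ for which $G$ is the only maximizer. Then
$I(\emptyset,G)=I^\theta_G$ and $S(F,F)=1$, and
\begin{equation}\label{eq:ordS}
 \ord S(F,G)>\theta(G)-\theta(F)\qquad(F\subsetneq G).
\end{equation}

Since $x\ge0$, the function $f$ is supermodular, so it has a least maximizer. We
claim that $H$ is the least maximizer if and only if, within $[F,G]$,
\[
 \text{(i) } f(H')<f(H)\text{ for } H'\subsetneq H,\qquad
 \text{(ii) } f(H')\le f(H)\text{ for } H'\supseteq H.
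\]
Necessity is clear. Conversely, (i) and (ii) give, for any $H'\in[F,G]$,
\[
 f(H')\le f(H'\cap H)+f(H'\vee H)-f(H)\le f(H'\cap H)\le f(H),
\]
and the last inequality is strict unless $H'\supseteq H$.

Condition (i) involves only the coordinates in $H\setminus F$, and (ii) only those
in $G\setminus H$. Sorting all $x$ by their least maximizer therefore gives
\[
 (1-z)^{-|G\setminus F|}=\sum_{F\subseteq H\subseteq G}S(F,H)\,I(H,G).
\]
Inverting $S$ in the incidence algebra of $\La$, we obtain
$Z^\theta_G=\sum_{H\subseteq G}(1-z)^{|H|}S^{-1}(\emptyset,H)$. So the transform of
$Z^\theta$ at $H$ is $(1-z)^{|H|}S^{-1}(\emptyset,H)$. For $H\neq\emptyset$, the
series $S^{-1}(\emptyset,H)$ is a signed sum of products $\prod_jS(H_{j-1},H_j)$
over chains $\emptyset=H_0\subsetneq\dots\subsetneq H_l=H$. By \eqref{eq:ordS}, each
product has order greater than $\theta(H)$.
\end{proof}

Lemmas~\ref{lem:cong}(b) and~\ref{lem:adapted}, together with
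$\deg I^\theta_G\le\theta(G)$, give our formula.

\begin{corollary}[Product formula]\label{cor:formula}
If $\theta$ is submodular and $G\in\Co$, then
\[
 I^\theta_G=\Big[(1-z)^{-|G|}\prod_{C\subsetneq G}(Z^\theta_C)^{-\nu(C,G)}\Big]_{\le\theta(G)}.
\]
\end{corollary}

\begin{example}[The matroid of $K_4$]
Here $\nu(T,E)=-1$ for a triangle $T$ and $\nu(e,E)=1$ for an edge $e$. For
$\theta=k\psi$ the formula reads $I_E=[I_T^4/I_e^6]_{\le3k}$. If $k=2$, then
$I_e=1+z+z^2$ and $I_T=I_e^3-3z^5-z^6$, so
$I_E=[I_e^6-4(3z^5+z^6)I_e^3]_{\le6}$. The coefficient of $z^6$ is $141-40=101$.
This is the value at $2$ of the Ehrhart polynomial of $\Po(M(K_4))$ listed in
\cite[Ch.~3]{Haw09}.
\end{example}

\begin{algorithm}[Exact counting]\label{alg:exact}\mbox{}\\
\emph{Input:} The facet list of $\Po(\psi)$ and an integer $1\le k\le n$.\\
\emph{Output:} The polynomial $I^{k\psi}_E$.
\begin{enumerate}
\item[1.] Let $\beta$ be least with $2^\beta>(nr+1)^n$. Compute in
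$(\Z/2^\beta\Z)[z]/(z^{kr+1})$.
\item[2.] For each $G\in\Co$, in order of increasing size, set
\[
 Y_G:=\prod_{C\subsetneq G}U_C,\qquad
 I_G:=\big[(1-z)^{-|G|}Y_G\big]_{\le k\psi(G)},\qquad
 U_G:=(1-z)^{|G|}I_G/Y_G.
\]
\item[3.] Return $(1-z)^{-n}\prod_{C}U_C$, with coefficients in
$\{0,\dots,2^\beta-1\}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We divide only by series with constant term $1$, so the algorithm computes the
reductions of the true integer series, by Corollary~\ref{cor:formula}. The
polynomial $I_E^{k\psi}$ has degree at most $kr$ and coefficients between $0$ and
$(kr+1)^n$. Hence it is recovered exactly. There are $\tilde O(m^2)$
multiplications and divisions, each costing $\tilde O(kr\beta)=\tilde O(n^2r)$ bit
operations with fast arithmetic. We run the algorithm for $k=1,\dots,n$, use the
value $1$ at $k=0$, and interpolate.
\end{proof}

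\begin{corollary}\label{cor:oracle}
From an evaluation oracle for $\psi$, both Ehrhart polynomials can be computed in
time $n^r(nr)^{O(1)}$. For $1\le r<n$, every deterministic algorithm for either of
them makes at least $\binom nr$ queries on some matroid of rank $r$.
\end{corollary}

\begin{proof}
Each proper flat is the closure of at most $r-1$ elements, so
$|\La|\le n^{r-1}+2$. We list all flats $H$ and all closures $\cl(H\cup\{i\})$ in
time $|\La|(nr)^{O(1)}$. Put $U_\emptyset=1$ and run Step~2 over all nonempty
flats, with $Y_G=\prod_{F\subsetneq G}U_F$. For disconnected $G$ we have $Y_G=Z_G$,
so the step returns $U_G=1$ and nothing changes.

We form the products $Y_G$ by the fast zeta transform of \cite{BHK16}. Let
$Y_{G,i}$ be the product of $U_F$ over the flats $F\subsetneq G$ with
$\cl(F\cup(G\cap[i]))=G$. Then $Y_{G,0}=1$ and $Y_{G,n}=Y_G$. Grouping the flats $F$
by $H=\cl(F\cup(G\cap[i-1]))$ gives
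\[
 Y_{G,i}=Y_{G,i-1}\prod_H U_HY_{H,i-1},
\]
where $H$ ranges over the flats with $i\notin H$, $\cl(H\cup\{i\})=G$ and
$H\cap[i-1]=G\cap[i-1]$. Each pair $(H,i)$ occurs for at most one $G$, so
$O(n|\La|)$ multiplications suffice.

For the lower bound, run the algorithm on the uniform matroid. If an $r$-set is
not queried, remove it from the list of bases. The result is a matroid whose rank
function differs only on that set, and both of its polytopes have one lattice
point fewer.
\end{proof}

\section{On Random Displacements of the Facets}\label{sec:random}

We now turn to Theorem~\ref{thm:fptas}. In this section and the next we assume
$E\in\Co$ and approximate $N=i(\Po(\psi),1)$. The general case is reduced to this
one at the end.

When $r$ is exponentially large we cannot store the polynomials $I_G$. We can
store their Taylor expansions at $z=1$ to moderate order, but the truncation
$[\,\cdot\,]_{\le h}$ cannot be performed on such data. We therefore smooth the
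truncation by making $h$ random. First we need room to move the facets
independently without losing submodularity. Put
\[
 \delta=\frac{\eps}{12n^3m^2},\quad \sigma(C)=\lfloor\delta\psi(C)\rfloor,\quad
 b(C)=\psi(C)-2n\sum_{D\subseteq C}\sigma(D),\quad a(C)=b(C)-\sigma(C).
\]
With $\gamma=3nm\delta\le1/2$ we have
\begin{equation}\label{eq:gamma}
 0\le\psi(C)-a(C)\le(2nm+1)\sigma(C)\le\gamma\,\psi(C).
\end{equation}

\begin{lemma}\label{lem:box}
Let $\theta\colon\Co\to\N$ satisfy $a\le\theta\le b$. Then $\theta$ is submodular,
and $(1-\eps/2)N\le I^\theta_E(1)\le N$.
\end{lemma}

\begin{proof}
Let $F,F'$ be flats and let $J_1,\dots,J_c$ be the components of $F\vee F'$. For
each flat $H\subseteq F\vee F'$ we have $\theta(H)=\sum_i\theta(H\cap J_i)$.
Equation \eqref{eq:comp}, applied to $F\cup F'$, gives
$(F\cap J_i)\vee(F'\cap J_i)=J_i$. So it suffices to prove the submodular
inequality when $J=F\vee F'$ is connected. We may assume $F,F'\ne J$, since
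otherwise it is an equality.

Write $\theta=\psi-2ns-\xi$ on $\La$, where $s(H)=\sum_{D\subseteq H}\sigma(D)$ and
$\xi=b-\theta$. The quantity $s(J)+s(F\cap F')-s(F)-s(F')$ is the sum of
$\sigma(D)$ over the $D\subseteq J$ contained in neither $F$ nor $F'$. It is
therefore at least $\sigma(J)$. Moreover $0\le\xi(H)\le n\sigma(J)$ for every flat
$H\subseteq J$, because $H$ has at most $n$ components. As $\psi$ is submodular,
\[
 \theta(F)+\theta(F')-\theta(J)-\theta(F\cap F')\ge2n\sigma(J)-\xi(F)-\xi(F')\ge0 .
\]

The upper bound on $I_E^\theta(1)$ follows from $\theta\le\psi$. A lattice point
$x\in\Po(\psi)$ that is not counted has $x(C)>a(C)\ge\psi(C)/2$ for some $C$, and so
$x_e>\psi(C)/(2n)$ for some $e\in C$. Fix $(C,e)$ and partition the lattice points
of $\Po(\psi)$ into lines parallel to the $e$th axis. A line containing such a
point has at least $\psi(C)/(2n)$ points, since we may lower $x_e$ to zero. By
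\eqref{eq:gamma}, at most $\gamma\psi(C)$ of them satisfy $x(C)>a(C)$. Thus the pair
$(C,e)$ accounts for at most $2n\gamma N$ points. The total loss is at most
$2n^2m\gamma N=\eps N/2$.
\end{proof}

Next we choose the distribution of $\theta$. Set
\[
 K=(6nr)^n,\qquad \Gamma=2K^{2n^2+1},\qquad \eta=\frac{\eps}{2K\Gamma^n},\qquad
 d=\lceil 8n^2\delta^{-2}\rceil\,\lceil\log_2(1/\eta)\rceil .
\]
Note that $d$ is polynomial in $n$, $m$, $\log r$ and $1/\eps$. For $G\in\Co$ let
$R_G=2|G|\psi(G)$ and $\tau_G=(a(G)+b(G)+1)/(2R_G)$. We use the Bernstein polynomial
of a step function,
\[
 p_G(t)=\sum_{0\le i\le d\tau_G}\binom di\Big(\frac t{R_G}\Big)^i\Big(1-\frac t{R_G}\Big)^{d-i}.
\]
For $0\le t\le R_G$ this is the probability that a binomial variable with
parameters $d$ and $t/R_G$ is at most $d\tau_G$. So $p_G$ is non-increasing on that
interval, and $p_G(0)=1$. For $j\in\N$ define
\[
 \phi_G(j)=\begin{cases}1&\text{if } j\le a(G),\\ p_G(j)&\text{if } a(G)<j\le b(G),\\
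 0&\text{if } j>b(G).\end{cases}
\]
If $j\le a(G)$ or $j>b(G)$, then
$|j/R_G-\tau_G|\ge(\sigma(G)+1)/(2R_G)\ge\delta/(4n)$. Hoeffding's inequality
\cite{Hoe63} bounds each binomial tail at distance $du$ from the mean by
$\exp(-2du^2)$. Hence
\begin{equation}\label{eq:hoeff}
 |p_G(j)-\phi_G(j)|\le\exp\big(-d\delta^2/(8n^2)\big)\le\eta\qquad(0\le j\le R_G).
\end{equation}

Let the $\theta(G)$, $G\in\Co$, be independent random integers with
$\Pr[\theta(G)\ge j]=\phi_G(j)$. Then $a\le\theta\le b$ always. Put
$\bar Z_F=\mathbb E\,Z^\theta_F$. Distinct components of a flat involve disjoint sets
of random variables, so $\bar Z$ is multiplicative. Let $\bar Y_G$ be its series
\eqref{eq:Y}. For a function $\phi$ on $\N$, let $T_\phi$ be the linear operator
$z^j\mapsto\phi(j)z^j$.

\begin{lemma}\label{lem:soft}
For every $G\in\Co$ we have
$\bar Z_G=(1-z)^{|G|}\,T_{\phi_G}\big((1-z)^{-|G|}\bar Y_G\big)$.
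\end{lemma}

\begin{proof}
Fix $h$ with $a(G)\le h\le b(G)$, and let $Z'$ be the expectation of $Z^\theta$ when
$\theta(G)$ is replaced by the constant $h$. This family is multiplicative, and its
series \eqref{eq:Y} at $G$ is still $\bar Y_G$. Let $\rho$ agree with $a$, except
that $\rho(G)=h$. By Lemma~\ref{lem:box}, $\rho$ is submodular. Each $\theta$ in the
average is submodular and at least $\rho$, so $Z^\theta$ is $\rho$-adapted by
Lemma~\ref{lem:adapted}. The transform is linear, so $Z'$ is $\rho$-adapted too.

The polynomial $(1-z)^{-|G|}Z'_G$ has degree at most $h$. By
Lemma~\ref{lem:cong}(b) it equals $[(1-z)^{-|G|}\bar Y_G]_{\le h}$. Averaging over
$h$ turns this truncation into $T_{\phi_G}$.
\end{proof}

\section{Polynomial-time Specialization for Ranks in Binary}\label{sec:special}

The operator $T_{p_G}$ is the differential operator $p_G(z\,\partial_z)$, which does
act on Taylor expansions at $z=1$. But we cannot yet substitute it for
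$T_{\phi_G}$. Because of the negative exponents in \eqref{eq:Y}, the series
$\bar Y_G$ may be infinite and have huge coefficients, while \eqref{eq:hoeff} holds
only for $j\le R_G$. We remove the divisions by means of an auxiliary variable
$\lambda$.

Fix $G\in\Co$ and write $g=|G|$ and $R=R_G$. Note that $b(G)\le R-g$ and
$R\le2nr$. Let $Qf=[(1-z)^{-g}f]_{\le R-g}$. For $Y\in\Q[\lambda][[z]]$ define
\begin{equation}\label{eq:Psi}
 \Psi_\phi Y=T_\phi Y+\lambda^g\big((1-z)^gT_\phi Q-T_\phi\big)\big(Y|_{\lambda=1}\big).
\end{equation}
Let $V_G$ be the set of polynomials $1+\sum_{j=1}^g\lambda^jf_j(z)$ with
$f_j\in\Q[z]$ and $\deg f_j\le2j\psi(G)$. These have $z$-degree at most $R$. If
$\phi(0)=1$, then $\Psi_\phi$ maps $V_G$ to itself.

Given $X_C\in V_C$ for all $C\subsetneq G$, let $\Pi_G(X)$ be obtained from
\begin{equation}\label{eq:Pi}
 \sum_{|\alpha|<g}\ \prod_{C\subsetneq G}\binom{-\nu(C,G)}{\alpha_C}(X_C-1)^{\alpha_C}
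\end{equation}
by discarding all terms of $\lambda$-degree at least $g$. Here $\alpha_C\in\N$ and
$|\alpha|=\sum\alpha_C$. Since $\lambda$ divides $X_C-1$, the polynomial $\Pi_G(X)$
is the reduction of $\prod_{C\subsetneq G}X_C^{-\nu(C,G)}$ modulo $\lambda^g$. Since
$\psi(C)\le\psi(G)$, it lies in $V_G$.

Let $\|f\|$ be the sum of the absolute values of the coefficients of
$f\in\Q[\lambda,z]$. This norm is submultiplicative. We have
$\|Qf\|\le\binom Rg\|f\|$ and $2+(2R)^g\le K$. So for $Y$ of $z$-degree at most $R$,
\begin{equation}\label{eq:norm}
 \|\Psi_\phi Y\|\le K\,\|Y\|\max_{0\le j\le R}|\phi(j)|.
\end{equation}
A M\"obius function is a signed count of chains, and at most $(n+1)^n$ chains of
sets end at $G$. Thus
\begin{equation}\label{eq:mob}
 \sum_{F\subseteq G}|\mu(F,G)|\le K,\qquad \sum_{C\subseteq G}|\nu(C,G)|\le K.
\end{equation}

We define a multiplicative family $Z$ over $\Q[\lambda]$ by the recursion
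$Z_G=\Psi_{\phi_G}Y_G$ for $G\in\Co$, with $Y_G$ as in \eqref{eq:Y}. Since
$\phi_G(j)=1$ for $j\le a(G)$, we have
\begin{equation}\label{eq:low}
 Z_G\equiv Y_G\pmod{z^{a(G)+1}}.
\end{equation}
In particular $Z_G$ has constant term $1$, so the recursion is well defined.

\begin{lemma}\label{lem:graded}
For every $G\in\Co$:
\begin{enumerate}
\item[(a)] $Z_G|_{\lambda=1}=\bar Z_G$;
\item[(b)] $Z_G=\Psi_{\phi_G}\Pi_G(Z)$, and so $Z_G\in V_G$;
\item[(c)] $\|Z_G\|\le K^{2g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $g$. At $\lambda=1$ the recursion becomes that of
Lemma~\ref{lem:soft}, because $\phi_G$ vanishes beyond $b(G)\le R-g$. This proves
(a).

Let $\rho$ agree with $a$, except that $\rho(G)=b(G)$. It is submodular by
Lemma~\ref{lem:box}. By \eqref{eq:low} and Lemma~\ref{lem:cong}(a),
\[
 Y_G\equiv W:=-\sum_{F\subsetneq G}\mu(F,G)Z_F\pmod{z^{b(G)+1}}.
\]
By induction and multiplicativity, each $Z_F$ here has $\lambda$-degree at most
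$|F|<g$, has $z$-degree at most $R$, and has norm at most $K^{2(g-1)}$. Hence,
modulo $z^{b(G)+1}$, the series $Y_G$ has no term of $\lambda$-degree $g$ or more,
and $Y_G\equiv\Pi_G(Z)$. The value $\Psi_{\phi_G}Y$ depends only on $Y$ modulo
$z^{b(G)+1}$. This proves (b). It also gives $Z_G=\Psi_{\phi_G}W$, so
$\|Z_G\|\le K\cdot K\cdot K^{2(g-1)}$ by \eqref{eq:norm} and \eqref{eq:mob}.
\end{proof}

Now the substitution is safe. Define $\hat Z_G\in V_G$ recursively by
\begin{equation}\label{eq:hat}
 \hat Z_G=\Psi_{p_G}\Pi_G(\hat Z).
\end{equation}

\begin{lemma}\label{lem:error}
For every $G\in\Co$ we have $\|\hat Z_G-Z_G\|\le\Gamma^g\eta$.
\end{lemma}

\begin{proof}
Put $\Delta=\Gamma^{g-1}\eta\le1$. By induction $\|\hat Z_C-Z_C\|\le\Delta$ for
$C\subsetneq G$. Since $\|Z_C-1\|=\|Z_C\|-1$, both $Z_C-1$ and $\hat Z_C-1$ have norm
at most $K^{2n}$. For every integer $u$ we have $|\binom uj|\le|u|^j$. So by
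\eqref{eq:mob} the numerical coefficients in \eqref{eq:Pi} have total absolute value
at most $\sum_{j<n}K^j\le K^n$. Each product in \eqref{eq:Pi} has fewer than $n$
factors $X_C-1$. Bounding these factors, and changing them one at a time, we get
\[
 \|\Pi_G(\hat Z)\|\le K^{n+2n(n-1)}\le K^{2n^2},\qquad
 \|\Pi_G(\hat Z)-\Pi_G(Z)\|\le nK^{n+2n(n-1)}\Delta\le K^{2n^2}\Delta .
\]
The operator $\Psi_\phi$ is linear in $\phi$. By Lemma~\ref{lem:graded}(b),
\[
 \hat Z_G-Z_G=\Psi_{p_G-\phi_G}\Pi_G(\hat Z)+\Psi_{\phi_G}\big(\Pi_G(\hat Z)-\Pi_G(Z)\big).
\]
By \eqref{eq:hoeff} and \eqref{eq:norm}, this has norm at most
$K^{2n^2+1}(\eta+\Delta)\le\Gamma\Delta$.
\end{proof}

Put $y=1-z$. If $f\in\Q[z]$ has degree at most $2nr$, then
\begin{equation}\label{eq:taylor}
 \text{the coefficient of $y^i$ in $f$ has absolute value at most }(2nr)^i\|f\|.
\end{equation}

\begin{algorithm}[Approximate counting]\label{alg:approx}\mbox{}\\
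\emph{Input:} The facet list of $\Po(\psi)$, with $E\in\Co$, and $\eps\in(0,1)$.\\
\emph{Output:} A rational number $\hat N$ with $|\hat N-N|\le\eps N$.
\begin{enumerate}
\item[1.] Compute $d$ and the polynomials $p_G$. Put $L_g=n+1+d(n-g)$.
\item[2.] For each $G\in\Co$, in order of increasing size, compute $\hat Z_G$ modulo
$y^{L_{|G|}}$ from \eqref{eq:hat}.
\item[3.] Return the coefficient $\hat N$ of $y^n$ in $\hat Z_E|_{\lambda=1}$.
\end{enumerate}
\end{algorithm}

The algorithm is deterministic, since the random function $\theta$ appears only in
the analysis.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:approx} can be carried out in time polynomial in $n$, $m$,
$\log r$ and $1/\eps$.
\end{lemma}

\begin{proof}
When we reach $G$, each $\hat Z_C$ with $C\subsetneq G$ is known modulo $y^L$, where
$L=L_g+d$. We compute $\Pi_G(\hat Z)$ modulo $y^L$ by multiplying the fewer than $m$
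factors $\sum_{j<g}\binom{-\nu(C,G)}{j}(\hat Z_C-1)^j$ in
$\Q[\lambda,y]/(\lambda^g,y^L)$.

It remains to apply \eqref{eq:Psi}. If $\deg f\le R$, then $f-y^gQf$ has degree at
most $R$ and is divisible by $z^{R-g+1}$. Thus
\[
 f=y^gQf+z^{R-g+1}h,\qquad \deg h<g,\qquad h\equiv z^{-(R-g+1)}f\pmod{y^g}.
\]
The powers of $z=1-y$ are expanded modulo $y^L$ by the binomial theorem. So from
$f$ modulo $y^L$ we find $h$, and then $Qf$ modulo $y^{L-g}$. The operator
$T_{p_G}=p_G((y-1)\partial_y)$ lowers the precision by at most $d$, and
multiplication by $y^g$ raises it by $g$. We obtain $\hat Z_G$ modulo
$y^{L-d}=y^{L_g}$, as required.

All exponents $\nu(C,G)$ and $R$ have polynomial length. After clearing
denominators, one sees that each pass takes time polynomial in the parameters and
in the length of the stored numbers. To bound that length, let $q=\prod_CR_C^d$, so
that every $qp_C$ has integer coefficients. By induction on $g$, the coefficient of
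$\lambda^j$ in $\hat Z_G$ lies in $q^{-jg}\Z[z]$. Indeed, in $\Pi_G(\hat Z)$ it lies
in $q^{-j(g-1)}\Z[z]$, and $\Psi_{p_G}$ costs one more factor $q$ when $j\ge1$. So
all stored denominators divide $q^{n^2}$. By Lemmas~\ref{lem:graded}
and~\ref{lem:error} and by \eqref{eq:taylor}, the stored numbers have absolute value
at most $(2nr)^{L_1}(K^{2n}+1)$. Both bounds have polynomial length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
By Lemma~\ref{lem:graded}(a) we have $Z_E|_{\lambda=1}=y^n\,\mathbb E\,I_E^\theta$.
Its coefficient of $y^n$ is $\mathbb E\,I^\theta_E(1)$, which lies between
$(1-\eps/2)N$ and $N$ by Lemma~\ref{lem:box}. By Lemma~\ref{lem:error} and
\eqref{eq:taylor}, the output $\hat N$ differs from this number by at most
$K\Gamma^n\eta=\eps/2\le\eps N/2$. So Algorithm~\ref{alg:approx} is correct, and
Lemma~\ref{lem:time} bounds its running time.

If $E$ is not connected, then $\Po=\Po(\psi)$ is the product of the polymatroids on
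the maximal members of $\Co$. We treat each with accuracy $\eps/(2n)$ and multiply.
To approximate $i(\Po,k)$, we replace $\psi$ by $k\psi$, which has the same
connected flats.

Finally, rounding down the coordinates of a point of $t\Po$ gives a lattice point
of $t\Po$. Also $[0,1]^n\subseteq n\Po$, since $\Po$ contains the origin and the
unit vectors. Hence for every positive integer $t$,
\[
 t^n\vol(\Po)\le i(\Po,t)\le(t+n)^n\vol(\Po).
\]
For $t=\lceil4n^2/\eps\rceil$ we have $(1+n/t)^n\le1+\eps/3$. So it suffices to
approximate $i(\Po,t)$ with accuracy $\eps/3$ and divide by $t^n$.
\end{proof}

\section{On Matroid Polytopes with Few Facets}\label{sec:hard}

We reduce from counting the independent vertex sets of a bipartite graph, which
is $\#P$-complete \cite{PB83}. Let $H$ be a bipartite graph with colour classes
$U,W$ and $v$ vertices, and let $\ell\ge2v$. We give each vertex $t$ a set $S_t$ of
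size $\ell$. For each edge $uw$ we put two new elements into both $S_u$ and $S_w$,
and then we fill up each set with elements of its own. Thus the sets of adjacent
vertices share exactly two elements, and all other pairs are disjoint.

Let $S$ be the union of these sets, and let $E=S\cup\{0\}$ for a new element $0$.
For $1\le k\le|S|$ define
\[
 \Po_k=\{\,x\in[0,1]^E\mid x(E)=k,\ \ x(S_u)\le\ell-1\ (u\in U),\ \ x(S_w)\ge1\ (w\in W)\,\}.
\]
This description has one equation and $2|E|+v\le3|E|$ inequalities.

\begin{lemma}\label{lem:matroid}
If $\Po_k$ is nonempty, it is a matroid polytope.
\end{lemma}

\begin{proof}
The sets $E$, $S_u$ and $S_w$ form a union of two laminar families, so their
incidence matrix is totally unimodular \cite[Ch.~41]{Sch03}. Hence the vertices of
$\Po_k$ are the incidence vectors of the $k$-sets that contain no $S_u$ and meet
every $S_w$. Let $B,B'$ be two such sets and let $e\in B\setminus B'$. We find
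$f\in B'\setminus B$ such that $B-e+f$ is another one.

Suppose that $B-e$ misses some $S_w$. Then $B\cap S_w=\{e\}$, and $w$ is unique.
Choose $f\in B'\cap S_w$. If $B-e+f$ contained some $S_u$, then $f\in S_u\cap S_w$.
So $B-e+f$ would contain two elements of $S_w$, whereas it contains only $f$.

Otherwise $B-e$ meets every $S_w$. The sets containing no $S_u$ are the independent
sets of a partition matroid. Augmenting $B-e$ from $B'$ in this matroid gives the
required $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\mathcal Q\subseteq[0,1]^S$ be defined by the inequalities $x(S_u)\le\ell-1$ and
$x(S_w)\ge1$. Each of them cuts off a fraction $1/\ell!$ of the cube. Suppose that
$uw$ is an edge and $S_u\cap S_w=\{e,f\}$. Violating the inequality of $u$ forces
$x_e+x_f>1$, and violating that of $w$ forces $x_e+x_f<1$. So they are never violated
together. The inequalities of pairwise nonadjacent vertices involve disjoint sets
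of variables. By inclusion and exclusion,
\[
 \vol(\mathcal Q)=\sum_{j=0}^v c_j\,(-1/\ell!)^j,
\]
where $c_j$ is the number of independent sets of size $j$ in $H$.

Forgetting the coordinate $x_0$ is a lattice-preserving bijection from $\Po_k$ onto
$\mathcal Q\cap\{k-1\le x(S)\le k\}$. Hence $\vol(\mathcal Q)$ is the sum of the
volumes of those $\Po_k$ that have dimension $|S|$. Linear programming identifies
them, and they are matroid polytopes by Lemma~\ref{lem:matroid}. Their volumes for
$\ell=2v,\dots,3v$ give $v+1$ values of the polynomial $\sum_jc_jt^j$.
Interpolation then yields $\sum_jc_j$ in polynomial time.
\end{proof}

Theorem~\ref{thm:hard} concerns exact computation only. We leave open whether the
volume of $\Po(M)$ has a deterministic fully polynomial-time approximation scheme
when only the facets of $\Po(M)$ itself are given.

\end{document}
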